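\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf Products of Two Conjugacy Classes\\ and Purely Imaginary Zeros}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P_{\lambda,\mu}(q)=\sum_w q^{\kappa(w_\mu w)}$, where $w_\mu\in\sn$
is fixed of cycle type $\mu$, $w$ runs through the permutations of cycle
type $\lambda$, and $\kappa$ counts cycles. Stanley proved that all zeros
of $P_{\lambda,\mu}(q)$ have real part 0 when $\mu=(n)$. It is shown that
the same is true whenever $k=n-\mu_1$ is at most 2 or is less than the
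smallest part $d$ of $\lambda$, and that there are counterexamples for
every other pair $(k,d)$. A second result is a converse to Stanley's
theorem: for large $n$, the only $\mu$ without parts 1 or 2 for which the
conclusion holds for all $\lambda$ is $\mu=(n)$.
\end{abstract}

\section{Introduction.}
For a partition $\lambda\vdash n$, write $\ell(\lambda)$ for the number
of parts, $m_j=m_j(\lambda)$ for the number of parts equal to $j$, and
$z_\lambda=\prod_j j^{m_j}m_j!$. Unions and differences of partitions are
taken as multisets of parts. Other notation for symmetric functions is
that of \cite[Ch.~7]{ec2}. A permutation $w\in\sn$ has cycle type
$\rho(w)$ and has $\kappa(w)$ cycles. Given $\lambda,\mu\vdash n$, fix
$w_\mu$ of type $\mu$ and set
\[ P_{\lambda,\mu}(q)=\sum_{\rho(w)=\lambda}q^{\kappa(w_\mu w)}. \]
This polynomial is even or odd, since all the products $w_\mu w$ have the
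same sign. Call a nonzero polynomial \emph{axial} if all its zeros have
real part 0. If $P_{\lambda,\mu}$ is axial, then its nonzero coefficients
are log-concave by Newton's inequalities.

Stanley \cite{stanley} gave a formula for $P_{\lambda,(n)}$ (see also
\cite{jackson}\cite{zagier}) and deduced that this polynomial is always
axial. He also observed that $P_{332,332}$ is not. The furthest
extensions that we know are due to Bai and Chen and concern partitions
$\mu$ with two parts. They treated $\mu=(n-2,2)$ under restrictions on
$\lambda$ \cite{bc1}, and then proved that $P_{\lambda,(n-k,k)}$ is axial
when every part of $\lambda$ exceeds $k$ \cite{bc2}. The paper \cite{bc2}
also studies the case $\lambda=\mu=(n-k,k)$, with the emphasis on those
$w$ for which $\langle w_\mu,w\rangle$ is transitive.

Our first result gives the exact range of these theorems in terms of
$k=n-\mu_1$ and the smallest part $d$ of $\lambda$, with no restriction on
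the number of parts of $\mu$. We show that $P_{\lambda,\mu}$ is axial if
\[ d>k\qquad\mbox{or}\qquad k\leq 2 \]
(Theorems~\ref{thm:long} and \ref{thm:two}). For every other pair $(k,d)$
there are counterexamples for all large $n$ (Corollary~\ref{cor:kd}). The
proofs start from a formula, valid for all $\lambda$ and $\mu$, that
removes one part of $\mu$ (Theorem~\ref{thm:red}).

For the second result, call $\mu\vdash n$ \emph{universal} if
$P_{\lambda,\mu}$ is axial for all $\lambda\vdash n$. Thus $(n)$,
$(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$ are universal. We prove that for large
$n$, no partition other than $(n)$ with all parts at least 3 is universal
(Corollary~\ref{cor:univ}). In particular, this determines the universal
partitions with two parts when $n$ is large. We also show that the
hypothesis on $\lambda$ in \cite{bc2} cannot be replaced by transitivity
(Proposition~\ref{prop:conn}).

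\section{A reduction formula.}
Define operators on polynomials in $q$ by
\[ SF(q)=F(q+\tfrac12),\qquad E=S^{-2},\qquad \delta_j=S^j-S^{-j},\qquad
   \delta=\delta_1. \]
For a partition $\lambda$ put $G_\lambda(t)=\prod_i(1-t^{\lambda_i})$ and
$\delta_\lambda=\prod_i\delta_{\lambda_i}=S^{|\lambda|}G_\lambda(E)$. If
$\lambda\neq\emptyset$, then $\delta_\lambda/\delta$ is a Laurent
polynomial in $S$. Let
\[ f_j(q)=\binom{q+(j-1)/2}{j}, \]
so that $\delta f_{j+1}=f_j$ and $f_j(-q)=(-1)^jf_j(q)$.

It is convenient to work with $Z_{\lambda,\mu}=z_\lambda P_{\lambda,\mu}$,
where $Z_{\emptyset,\emptyset}=1$. Let $c_\nu=\prod_{(i,j)\in\nu}(q+j-i)$.
The hook-content formula \cite[Cor.~7.21.4]{ec2} gives
$n!\,q^{\kappa(w)}=\sum_{\nu\vdash n}\chi^\nu(1^n)c_\nu\chi^\nu(w)$. Since
a class sum acts as a scalar in each irreducible representation, it
follows that
\begin{equation}\label{eq:form}
 Z_{\lambda,\mu}=\sum_{\nu\vdash n}\chi^\nu(\lambda)\chi^\nu(\mu)c_\nu
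   =\langle p_\lambda,p_\mu\rangle_q .
\end{equation}
Here $\langle\ ,\ \rangle_q$ is the bilinear form for which the Schur
functions are orthogonal and $\langle s_\nu,s_\nu\rangle_q=c_\nu$. In
particular, $Z_{\lambda,\mu}=Z_{\mu,\lambda}$. For
$I\subseteq\{1,\dots,\ell(\lambda)\}$, let $\lambda_I$ be the partition
with parts $\lambda_i$, $i\in I$.

\begin{theorem}\label{thm:red}
Let $\lambda\vdash n$ and $\mu=(a)\cup\tau$, where $a\geq1$ and
$\tau\vdash k=n-a$. Then
\begin{equation}\label{eq:red}
 Z_{\lambda,\mu}=a!\sum_{I:\,|\lambda_I|\leq k}\
   \sum_{\alpha\vdash k-|\lambda_I|}z_\alpha^{-1}
   Z_{\lambda_I\cup\alpha,\tau}\cdot
   \delta_\alpha\delta_{\lambda\setminus\lambda_I}f_{a+1}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $q$ is an integer with $q\geq n$. Work in the variables
$x_1,\dots,x_q$ and let $V=\prod_{i<j}(x_i-x_j)$, so that
$s_\nu V=\det(x_i^{\nu_j+q-j})$. For an integer $r$ and a polynomial $F$,
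define an operator on Laurent polynomials by
\[ A_r(F)\,x_1^{e_1}\cdots x_q^{e_q}=\sum_{i=1}^q
   F\left(e_i+\tfrac{r+1}{2}\right)x_i^r\cdot x_1^{e_1}\cdots x_q^{e_q}. \]
It is immediate from the definition that
\begin{equation}\label{eq:comm}
  A_r(F)p_j-p_jA_r(F)=A_{r+j}(\delta_jF).
\end{equation}

The operator $a!A_{-a}(f_a)=\sum_i(\partial/\partial x_i)^a$ acts on
$s_\nu V$ by lowering one exponent $e$ of the determinant to $e-a$ and
multiplying by $e(e-1)\cdots(e-a+1)$. The nonzero terms correspond to the
border strips $\nu/\eta$ of size $a$ and carry the sign of the
Murnaghan--Nakayama rule. The multiplier is $c_\nu/c_\eta$. Hence
$a!V^{-1}A_{-a}(f_a)V$ is adjoint to multiplication by $p_a$. By
\eqref{eq:form} and \eqref{eq:comm},
\begin{equation}\label{eq:sumI}
 Z_{\lambda,\mu}=a!\sum_I\left\langle p_{\lambda_I}V^{-1}
   A_{k-|\lambda_I|}(\delta_{\lambda\setminus\lambda_I}f_a)V,\;
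   p_\tau\right\rangle_q .
\end{equation}

Fix $I$, and put $r=k-|\lambda_I|$,
$H=\delta_{\lambda\setminus\lambda_I}f_{a+1}$ and $F=\delta H$. The operator
$A_r(F)$ is an iterated commutator of $A_{-a}(f_a)$ with power sums, so it
takes alternating polynomials to alternating polynomials. If $r<0$, it
lowers the degree and therefore kills $V$.

If $r=0$, it multiplies $V$ by
$\sum_{e=0}^{q-1}F(e+\frac12)=H(q)-H(0)$. Here $H(0)=0$, since $H(0)$ is a
linear combination of the numbers $\binom{i}{a+1}$ with $0\leq i\leq a$.

If $r>0$, only the exponents $q-1-i$ with $i<r$ can be raised without
creating a repetition, so
\begin{equation}\label{eq:hooks}
 V^{-1}A_r(F)V=\sum_{i=0}^{r-1}(-1)^iF\left(q+\tfrac{r-1}2-i\right)
   s_{(r-i,1^i)}.
\end{equation}
For $\alpha\vdash r$, the hook characters satisfy
$\sum_i(-1)^i\chi^{(r-i,1^i)}(\alpha)t^i=G_\alpha(t)/(1-t)$ (see
\cite[\S3]{stanley}). Equivalently,
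\begin{equation}\label{eq:hookchar}
 \sum_{i=0}^{r-1}(-1)^i\chi^{(r-i,1^i)}(\alpha)S^{r-1-2i}
   =\delta_\alpha/\delta .
\end{equation}
Thus $V^{-1}A_r(F)V=\sum_{\alpha\vdash r}z_\alpha^{-1}(\delta_\alpha H)(q)\,
p_\alpha$ for all $r\geq0$. Substituting in \eqref{eq:sumI} gives
\eqref{eq:red}.
\end{proof}

The case $k=0$ is Stanley's formula, in the form
$Z_{\lambda,(n)}=n!\,\delta_\lambda f_{n+1}$.

\begin{corollary}\label{cor:long}
If moreover $k\geq1$ and every part of $\lambda$ is at least $k$, then
\begin{equation}\label{eq:long}
 \frac{Z_{\lambda,\mu}}{a!\,k!}=
   \frac{\delta_\tau}{\delta}\bigl(f_k\cdot\delta_\lambda f_a\bigr)
   +m_k(\lambda)\,(\delta_\tau f_{k+1})(\delta_{\lambda\setminus(k)}f_{a+1}),
\end{equation}
where the second term is absent if $m_k(\lambda)=0$.
\end{corollary}

\begin{proof}
We have $\langle s_{(k-i,1^i)},p_\tau\rangle_q=
\chi^{(k-i,1^i)}(\tau)\,k!\,f_k(q+\frac{k-1}2-i)$. By \eqref{eq:hooks} and
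\eqref{eq:hookchar}, the summand $I=\emptyset$ of \eqref{eq:sumI} gives the
first term. Every other nonzero summand has $\lambda_I=(k)$, and
$Z_{(k),\tau}=k!\,\delta_\tau f_{k+1}$.
\end{proof}

\textsc{Note.} For $\tau=(k)$ and $m_k(\lambda)=0$, equation
\eqref{eq:long} is equivalent to the formula of \cite{bc2}. Equation
\eqref{eq:comm} is a version in finitely many variables of a commutation
relation of Okounkov and Pandharipande \cite{op}, which Johnson
\cite{johnson} used in a similar way to compute double Hurwitz numbers. In
that subject the range $d>k$ appears as the totally negative chamber of
\cite{ssv}.

\section{Partitions with no small parts.}
Let $\hh$ be the half-plane $\re q>0$. Call an operator \emph{circular of
order $N$} if it has the form $\prod_{i=1}^N(S-u_iS^{-1})$ with all
$|u_i|=1$. For instance, $\delta_\lambda$ and $\delta_\lambda/\delta$ are
circular of orders $|\lambda|$ and $|\lambda|-1$. Call a nonzero
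polynomial \emph{balanced} if its multiset of zeros is invariant under
reflection in the imaginary axis.

When $Q$ is axial, the next lemma is the argument used in \cite{stanley}
and \cite{bc2}. In Section~\ref{sec:two} we will need to allow a zero in
$\hh$.

\begin{lemma}\label{lem:count}
Let $U$ be circular of order $N$, let $Q$ be balanced, and suppose that
$U(f_jQ)\neq0$. Then
\[ U(f_jQ)=f_{\max(j-N,0)}\,\widetilde Q, \]
where $\widetilde Q$ is balanced and has no more zeros in $\hh$ than $Q$
has. In particular, if $Q$ is axial and $j\leq N+1$, then $U(f_jQ)$ is
axial.
\end{lemma}

\begin{proof}
It suffices to treat $U=S-uS^{-1}$. For $j\geq1$ we have
$U(f_jQ)=\frac1jf_{j-1}\cdot(A-uB)$, where
\[ A=\left(q+\tfrac j2\right)Q\left(q+\tfrac12\right),\qquad
   B=\left(q-\tfrac j2\right)Q\left(q-\tfrac12\right). \]
For $j=0$ we have $UQ=A-uB$ with $A=SQ$ and $B=S^{-1}Q$. In both cases $A$
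has no more zeros in $\hh$ than $Q$. Moreover $A$ and $B$ have the same
leading coefficient, and their zeros are mirror images in the imaginary
axis. Writing $A^*(q)=\overline{A(-\bar q)}$, we get $A^*=cB$ and $B^*=cA$
for a constant $c$. Hence $(A-uB)^*=-c\bar u(A-uB)$, so $A-uB$ is
balanced.

The zeros of $A$ and $B$ on the imaginary axis coincide, and we cancel
them. Then $|A|=|B|\neq0$ on that axis. For $0\leq s<1$ the polynomial
$A-suB$ therefore has constant degree and no imaginary zeros, so it has as
many zeros in $\hh$ as $A$. Now let $s\to1$ and apply Hurwitz's theorem.
The last assertion follows because $f_0=1$ and $f_1=q$.
\end{proof}

\begin{theorem}\label{thm:long}
Let $\lambda,\mu\vdash n$. If every part of $\lambda$ is greater than
$n-\mu_1$, then every zero of $P_{\lambda,\mu}(q)$ has real part 0.
\end{theorem}

\begin{proof}
Let $a=\mu_1$ and $k=n-a$. If $k=0$, apply Lemma~\ref{lem:count} to
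$\delta_\lambda f_{n+1}$. Otherwise only the first term of \eqref{eq:long}
is present. By the lemma, $Q=\delta_\lambda f_a$ is axial. Since
$\delta_\tau/\delta$ has order $k-1$, a second application shows that
$(\delta_\tau/\delta)(f_kQ)$ is axial.
\end{proof}

\textsc{Note.} Suppose that the smallest part of $\lambda$ equals $k$. The
group $\langle w_\mu,w\rangle$ is then intransitive exactly when the $k$
points outside the chosen $a$-cycle of $w_\mu$ form a cycle of $w$. These
$w$ account for the second term of \eqref{eq:long}. So if we sum only over
those $w$ for which the group is transitive, the polynomial is axial (or
zero) in this case as well.

\section{A cycle of length $n-1$ or $n-2$.}\label{sec:two}
In this section we remove the hypothesis on $\lambda$ when $k\leq2$.
Formula \eqref{eq:red} now has several terms. We will show that, after
division by a suitable polynomial, they all map the quadrant
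\[ \Omega=\{q:\re q>0,\ \im q>0\} \]
into the same half-plane. Put
\[ \sigma=S+S^{-1},\qquad D=\delta_2=\delta\sigma,\qquad M=qD+\delta^2, \]
and note that $\sigma^2=\delta^2+4$. A circular operator is \emph{real} if
it is a product of factors $\delta$, $\sigma$ and $\delta^2+c$ with
$0<c<4$, the last kind having order 2. Every $\delta_\lambda$ is real.

In the next two lemmas $U$ is a real circular operator of order $N$, and
$F=Uf_j\neq0$. Thus $F$ is real, is even or odd, and has a positive leading
coefficient. By Lemma~\ref{lem:count} it has no zeros in $\Omega$.

\begin{lemma}\label{lem:im}
The following inequalities hold on $\Omega$.
\begin{enumerate}
\item[(a)] $\im(\delta^2F/F)\leq0$, with strict inequality if $\deg F\geq2$.
\item[(b)] $\im(MF/F)\geq0$ if $j\leq N-1$.
\item[(c)] $\im(qDF/F)\geq0$ if $j\leq N+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\deg F\geq2$. For real $c$ we have
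\[ \delta^2F-cF=U(f_{j-2}Q),\qquad Q=1-c\,\frac{q^2-(j-1)^2/4}{j(j-1)}. \]
The polynomial $Q$ is balanced and has at most one zero in $\hh$. Hence the
same is true of the polynomial $\widetilde Q$ of Lemma~\ref{lem:count}. As
$\widetilde Q$ is real, such a zero must be real. Thus $\delta^2F/F$ takes
no real value on $\Omega$. It is asymptotic to a positive multiple of
$q^{-2}$ at infinity, so its imaginary part is negative on $\Omega$.

(b), (c) The commutators of the factors of $U$ with multiplication by $q$
are $[\delta,q]=\sigma/2$, $[\sigma,q]=\delta/2$ and $[\delta^2+c,q]=D$.
Hence
\begin{gather*}
 D[\delta,q]=\tfrac12(\delta^2+4)\,\delta,\qquad
 D[\sigma,q]=\tfrac12\delta^2\sigma,\\
 D[\delta^2+c,q]=(\delta^2+4-c)(\delta^2+c)-c(4-c).
\end{gather*}
Also $qf_j=\frac{j+1}2\sigma f_{j+1}$, so
$D(qf_j)=\frac{j+1}2(\delta^2+4)f_j$. Let $\delta^2+c_i$ run through the
factors of $U$ of order 2. Let $F_i=U_if_j$, where $U_i$ is $U$ with the
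factor $\delta^2+c_i$ omitted. From
\[ MF+2F=D(qF)=UD(qf_j)-D[U,q]f_j \]
and the Leibniz rule for $[U,q]$, we get
\begin{equation}\label{eq:key}
 MF=\frac{j+1-N}{2}\,\delta^2F+bF+\sum_ic_i(4-c_i)F_i
\end{equation}
for some real constant $b$. Since $F/F_i=\delta^2F_i/F_i+c_i$, part (a)
gives $\im(F_i/F)\geq0$. Now (b) follows from \eqref{eq:key} and (a). So
does (c), because $qDF=MF-\delta^2F$.
\end{proof}

For a real axial polynomial $G$ with positive leading coefficient, let
$\arg G$ be the continuous branch of the argument on $\hh$ that vanishes
on the positive real axis. It is a bounded harmonic function. Write
$\theta=\arg q$. For two such polynomials, continuity shows that
\begin{equation}\label{eq:order}
 \im(G_2/G_1)\geq0\mbox{ on }\Omega\quad\Longrightarrow\quad
 \arg G_1\leq\arg G_2\mbox{ on }\Omega.
\end{equation}

\begin{lemma}\label{lem:arg}
The following inequalities hold on $\Omega$.
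\begin{enumerate}
\item[(a)] $|\arg DF-\arg\delta^2F|\leq\theta$ if $j\leq N+3$ and
  $\deg F\geq2$.
\item[(b)] $|\arg DF-\arg F|\leq\theta$ if $j\leq N+1$ and $\deg F\geq1$.
\item[(c)] $|\arg MDF-\arg F|\leq\theta$ if $j\leq N+1$ and $\deg F\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials whose arguments appear are axial by
Lemma~\ref{lem:count}. For $MDF$ this uses the identity
$qMG=2\sigma(f_2\cdot\delta G)$, valid for every polynomial $G$.

(a) The nonconstant polynomial $G=\delta F$ has the form $f_iQ$ with
$i\leq2$ and $Q$ axial. Hence $\omega=G(q-\frac12)/G(q+\frac12)$ has
modulus less than 1 on $\hh$, and $DF/\delta^2F=(1+\omega)/(1-\omega)$ has
positive real part. So $\phi=\arg DF-\arg\delta^2F$ satisfies
$|\phi|<\pi/2$, and it vanishes on the positive real axis. The bounded
harmonic functions $\pm\phi-\theta$ thus have upper limit at most 0 at each
boundary point of $\Omega$ other than $0$ and $\infty$. By the
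Phragm\'en--Lindel\"of principle they are nonpositive. (This is the
classical argument inequality for positive real functions \cite{brune}.)

(b) If $\deg F=1$, then $F$ is a multiple of $q$ and the claim is clear.
Otherwise Lemma~\ref{lem:im}(a,c), equation \eqref{eq:order} and part (a)
give
\[ \arg F-\theta\leq\arg DF\leq\theta+\arg\delta^2F\leq\theta+\arg F. \]

(c) Let $G=DF$. Since $DU$ has order $N+2$, Lemma~\ref{lem:im}(b) applies
to $G$. With part (b) it gives $\arg MG\geq\arg G\geq\arg F-\theta$. For
the upper bound, consider the three ratios
\[ \frac{MG}{qDG}=1+\frac{\delta^2G}{qDG},\qquad
   \frac{DG}{\delta^2F}=4+\frac{\delta^4F}{\delta^2F},\qquad
   \frac{\delta^2F}{F}. \]
Each has nonpositive imaginary part on $\Omega$: the first by part (a)
applied to $G$, and the others by Lemma~\ref{lem:im}(a). By
\eqref{eq:order},
\[ \arg MG\leq\theta+\arg DG\leq\theta+\arg\delta^2F\leq\theta+\arg F.
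   \qedhere \]
\end{proof}

\begin{theorem}\label{thm:two}
Let $\lambda,\mu\vdash n$. If $\mu_1\geq n-2$, then every zero of
$P_{\lambda,\mu}(q)$ has real part 0.
\end{theorem}

\begin{proof}
The case $\mu=(n)$ is part of Theorem~\ref{thm:long}. If
$\ell(\lambda)\geq n-1$, then $w$ is the identity or a transposition, so
$P_{\lambda,\mu}=q^i(b+b'q^2)$ with $b,b'\geq0$. We may therefore assume
that
\[ \Phi=\delta_\lambda f_{n+1}, \]
whose degree is $n+1-\ell(\lambda)$, has degree at least 3.

The polynomial $Z=Z_{\lambda,\mu}$ is real, is even or odd, and is
positive on the positive real axis. So we need only exclude zeros in
$\Omega$. By the open mapping theorem, it is enough to find an axial
polynomial $G$ such that $\im(Z/G)$ does not change sign on $\Omega$.

Write $m_j=m_j(\lambda)$ and $F=\delta^2\Phi=\delta_\lambda f_{n-1}$. If
$m_2>0$, let $B=\delta_{\lambda\setminus(2)}f_{n-1}$, so that $F=DB$. (If
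$m_2=0$, omit all terms containing $B$.) Apply Lemma~\ref{lem:arg}(b) to
$B$ and Lemma~\ref{lem:arg}(a) to $\delta_{\lambda\setminus(2)}f_{n+1}$.
This gives
\begin{equation}\label{eq:B}
 |\arg B-\arg F|\leq\theta,\qquad|\arg B-\arg\Phi|\leq\theta .
\end{equation}
We now use \eqref{eq:red}, with the values
\[ Z_{(1),(1)}=q,\qquad Z_{(2),(2)}=Z_{(1,1),(1,1)}=2q^2,\qquad
   Z_{(2),(1,1)}=2q. \]

If $\mu=(n-1,1)$, then $Z/((n-1)!\,q\Phi)=\delta^2\Phi/\Phi+m_1$, and
Lemma~\ref{lem:im}(a) applies.

If $\mu=(n-2,2)$, then
\[ \frac{Z}{(n-2)!\,qF}=\frac{MF}{F}+2m_1+m_1(m_1-1)\frac{\Phi}{F}
    +2m_2\frac{qB}{F}. \]
Every term has nonnegative imaginary part on $\Omega$, by
Lemma~\ref{lem:im}(a,b) and \eqref{eq:B}.

If $\mu=(n-2,1,1)$, then
\[ \frac{Z}{(n-2)!\,q}=q\delta^2F+DF+2m_1qF+m_1(m_1-1)q\Phi+2m_2B. \]
When $m_1\leq1$, we write this as
\[ \frac{Z}{(n-2)!\,q^2F}=\frac{\delta^2F}{F}+\frac{DF}{qF}+2m_1
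    +2m_2\frac{B}{qF}. \]
When $m_1\geq2$, we use $q\delta^2F+DF=MD\Phi-4qF$ to write it as
\[ \frac{Z}{(n-2)!\,q^2\Phi}=\frac{MD\Phi}{q\Phi}+(2m_1-4)\frac{F}{\Phi}
    +m_1(m_1-1)+2m_2\frac{B}{q\Phi}. \]
In both cases every term has nonpositive imaginary part on $\Omega$, by
Lemma~\ref{lem:im}(a), Lemma~\ref{lem:arg}(b,c) and \eqref{eq:B}.
\end{proof}

\section{Zeros off the imaginary axis.}
We turn to the converse results. They depend on an estimate at positive
integers.

\begin{lemma}\label{lem:ratio}
Let $\beta$ be a partition with no part equal to 1, and let
$N\geq\max(|\beta|,1)$. Put $e=N+1-\ell(\beta)$ and
\[ h(q)=G_\beta(E)\binom{q+N}{N+1}=S^{N-|\beta|}\delta_\beta f_{N+1}. \]
Then $h$ and $\delta^2h$ have no zeros in $\hh$, and for all integers
$q\geq1$,
\[ \max\left(1+\frac eq,\ \frac{N+1}{q}\right)\leq\frac{h(q+1)}{h(q)}
   \leq1+\frac{N+1}{q}. \]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:count}. Let
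$\psi_j=h(j+1)-h(j)$ for $j\geq0$. Then $h(q)=\sum_{j<q}\psi_j$ and
\begin{equation}\label{eq:psi}
 \Psi(t):=\sum_{j\geq0}\psi_jt^j=\frac{G_\beta(t)}{(1-t)^{N+1}}
   =\frac{\prod_i(1+t+\cdots+t^{\beta_i-1})}{(1-t)^e}.
\end{equation}
The last expression shows that $\psi_j>0$ and that $t\Psi'-et\Psi/(1-t)$
has nonnegative coefficients. Thus $q\psi_q\geq e\,h(q)$. Logarithmic
differentiation of the middle expression gives
\[ q\psi_q=\sum_{r=1}^q(N+1-b_r)\psi_{q-r},\qquad
   b_r=\sum_{\beta_i\mid r}\beta_i . \]
Since $b_1=0$ and $0\leq b_r\leq N$, we get
$(N+1)\psi_{q-1}\leq q\psi_q\leq(N+1)h(q)$. The right inequality is the
upper bound. The left one gives $\psi_j\geq\frac{N+1}q\psi_{j-1}$ for
$1\leq j\leq q$, and summing over $j$ gives the remaining lower bound.
\end{proof}

The next theorem shows that if the smallest part of $\lambda\neq(n)$ is
large, then the strict inequality in Theorem~\ref{thm:long} can never be
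relaxed. We use Schottky's theorem in the following form: a family of
holomorphic functions on $\hh$ that omit the values 0 and 1, and that is
bounded at one point, is bounded at each point.

\begin{theorem}\label{thm:big}
There is an absolute constant $k_0$ with the following property. If
$\lambda\vdash n$ has at least two parts and its smallest part is
$k\geq k_0$, then $P_{\lambda,(n-k,k)}$ is not axial.
\end{theorem}

\begin{proof}
Assume $k>64$. Let $a=n-k\geq k$ and $m=m_k(\lambda)$. Take
$\beta=\lambda\setminus(k)$ and $N=a$ in Lemma~\ref{lem:ratio}, so that
$h=\delta_\beta f_{a+1}$ and $e\geq(a+1)/2$. Let $C$ and $\Delta$ be the
first and second terms on the right of \eqref{eq:long}, with $\tau=(k)$.
For a positive integer $q$,
\[ C(q)=\sum_{i=0}^{k-1}\binom{q+i}{k}(\psi_{q+i}-\psi_{q+i-k}),\qquad
   \Delta(q)=m\,h(q)\sum_{i=0}^{k-1}\binom{q+i}{k}. \]
We may set $\psi_j=0$ for $j<0$, since the corresponding binomial
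coefficients vanish. By \eqref{eq:psi}, the sequence
$(\psi_j-\psi_{j-k})_{j\geq0}$ is positive and nondecreasing. In particular
$C$ and $\Delta$ are nonzero, so both are axial by Lemma~\ref{lem:count}.

Put $R=C/\Delta$. Then $m\,h(q)R(q)$ is a weighted average of the numbers
$\psi_{q+i}-\psi_{q+i-k}$, with nondecreasing weights. Hence it is at most
$\psi_{q+k-1}$. By Chebyshev's sum inequality it is at least the
unweighted average, and so at least $(h(q+k)-2h(q))/k$. For integers
$q\geq k$, Lemma~\ref{lem:ratio} now yields
\begin{equation}\label{eq:R}
 \frac{(1+u/4)^k-2}{k}\leq m\,R(q)\leq u(1+u)^{k-1},\qquad
 u=\frac{a+1}{q}.
\end{equation}

At $q=k$ we have $u>1$ and
\[ (1+u/4)^k>\binom k2\frac{u^2}{16}>2ku=2a+2\geq km+2, \]
so $R(k)>1$. Also $R(q)\to0$ as $q\to\infty$, by \eqref{eq:R}. We can
therefore choose $q_1=2^jk$ with $j\geq 1$ such that
$R(q_1)\leq1<R(q_1/2)$.

Let $v=(a+1)/(8q_1)$ and $y=v/(1+v)$. Applying \eqref{eq:R} at $q_1$ and
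at $8q_1$ gives $(1+2v)^k\leq2km$ and $R(8q_1)\leq y(1+v)^k/m$.
Consequently
\[ R(8q_1)\leq\frac{y}{(1-y)^k}\qquad\mbox{and}\qquad
   R(8q_1)\leq\frac{2ky}{(1+y)^k}\leq\frac{4}{(k-1)y}. \]
Use the first bound if $y\leq(\log k)/(2k)$ and the second otherwise. We
obtain $0<R(8q_1)=O(1/\log k)$, with an absolute implied constant.

Suppose that $P_{\lambda,(a,k)}$ is axial. Then $g(x)=-1/R(q_1x)$ is
holomorphic on $\hh$ and omits 0 and 1, and $|g(1/2)|<1$. By Schottky's
theorem $|g(8)|=1/R(8q_1)$ is bounded by an absolute constant. Hence so is
$k$.
\end{proof}

Parts of bounded size are handled by passing to a limit in \eqref{eq:red}.

\begin{theorem}\label{thm:small}
Fix $\tau\vdash k\geq3$, and let $\lambda$ run through a sequence of
partitions with $n=|\lambda|\to\infty$. Assume one of the following.
\begin{enumerate}
\item[(a)] The numbers $m_1(\lambda),\dots,m_k(\lambda)$ are constant and
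 $\ell(\lambda)=o(n)$. Some $p\geq3$ is a part of both $\lambda$ and $\tau$
 and occurs at least four times in one of them.
\item[(b)] The numbers $m_1(\lambda),\dots,m_{k-1}(\lambda)$ are constant,
 $m_k(\lambda)\to\infty$, and $\tau=(k)$.
\end{enumerate}
Then $P_{\lambda,(n-k)\cup\tau}$ is not axial when $n$ is sufficiently
large.
\end{theorem}

\begin{proof}
Write $m_j=m_j(\lambda)$. Let $\gamma$ consist of all parts of $\lambda$
less than $k$, together with one part $k$ if there is one. For large $n$
the partition $\gamma$ is fixed, and it contains every $\lambda_I$ with
$|\lambda_I|\leq k$. Take $\beta=\lambda\setminus\gamma$ and $N=n$ in
Lemma~\ref{lem:ratio}. Since $f_{n-k+1}=\delta^kf_{n+1}$, equation
\eqref{eq:red} becomes
\begin{equation}\label{eq:W}
 W:=\frac{Z_{\lambda,(n-k)\cup\tau}}{(n-k)!\,q^kh}
  =\sum_{I,\alpha}\frac{Z_{\lambda_I\cup\alpha,\tau}}{z_\alpha q^k}
    \cdot\frac{\varphi_{I,\alpha}(E)h}{h},
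\end{equation}
where $\varphi_{I,\alpha}$ is the Laurent polynomial
\[ \varphi_{I,\alpha}(t)=t^{-|\alpha|}(1-t)^k\,
    \frac{G_\alpha(t)G_\gamma(t)}{G_{\lambda_I}(t)}. \]
As $q\to\infty$, the quotient $Z_{\eta,\tau}/q^k$ tends to $z_\tau$ if
$\eta=\tau$ and to 0 otherwise. All limits below are locally uniform in a
variable $x\in\hh$.

(a) Put $q=nx$. Since $h$ has no zeros in $\hh$, the functions
$h(q)/h(q+1)$ have modulus less than 1 there and form a normal family.
Apply Lemma~\ref{lem:ratio} at the integers $\lceil nx\rceil$. It shows
that every limit function equals $t=x/(1+x)$ for real $x>0$, and hence for
all $x\in\hh$. Thus $E^ih/h\to t^i$ for each fixed integer $i$. Only the
terms with $\lambda_I\cup\alpha=\tau$ survive in \eqref{eq:W}, and we get
\begin{equation}\label{eq:lim}
 W\to z_\tau(1-t)^k\,\frac{G_\gamma(t)}{G_\tau(t)}
   \prod_{j=1}^kL_j\left(\frac{(1-t^j)^2}{jt^j}\right).
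\end{equation}
Here, with $s_j=m_j(\tau)$,
\[ L_j(y)=\sum_{i=0}^{s_j}\binom{m_j}{i}\frac{y^{s_j-i}}{(s_j-i)!}
   =\left(1+\frac{d}{dy}\right)^{m_j}\frac{y^{s_j}}{s_j!}. \]

The operator $1+d/dy$ preserves the property of having only real zeros. So
the zeros of $L_p$ are real. Their sum is $-m_ps_p$, and $\min(m_p,s_p)$ of
them are nonzero. Hence one of them satisfies
$y\leq-\max(m_p,s_p)\leq-4$. Since $-py\geq12$, there is an
$\varepsilon\in(0,\frac18)$ with $(1+\varepsilon)^2/\varepsilon=-py$. The
right side of \eqref{eq:lim} then vanishes at
$t=\varepsilon^{1/p}\exp(\pi i/p)$.

The sequence $\cos^p(\pi/p)$ increases from the value $\frac18$ at $p=3$,
so $\varepsilon^{1/p}<\cos(\pi/p)$. This says that $t$ lies in the disk
$|t-\frac12|<\frac12$, which is the image of $\hh$ under
$x\mapsto x/(1+x)$. As the limit \eqref{eq:lim} is not identically zero,
Hurwitz's theorem gives a zero of $W$ in $\hh$ for large $n$.

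(b) Put $q=q_0x$, where $q_0=n(km_k)^{-1/k}$. Then $q_0/n\to0$, while
$q_0\to\infty$ because $km_k\leq n$. By Lemmas~\ref{lem:im}(a) and
\ref{lem:ratio}, the functions $(q_0/n)\,\delta^2h/h$ are holomorphic on
$\hh$, nonreal at nonreal points, and positive at real points. They omit
the ray $(-\infty,0]$, so they form a normal family. As in (a),
Lemma~\ref{lem:ratio} shows that they converge to $1/x$. Since
$|h(q-1)/h(q)|<1$ for $\re q>1$, it follows that $h(q+1)/h(q)\sim n/q$.
Hence $\varphi_{I,\alpha}(E)h/h\sim(n/q)^{|\alpha|}$.

In \eqref{eq:W}, the term with $\alpha=(k)$ is now asymptotic to
$(n/q)^k=km_kx^{-k}$. The $m_k$ equal terms with $\lambda_I=(k)$ have sum
asymptotic to $km_k$. The remaining terms are bounded in number, and each
is $o(m_k)$. Therefore $W/(km_k)\to x^{-k}+1$. This function vanishes at
$\exp(\pi i/k)\in\hh$, and Hurwitz's theorem again applies.
\end{proof}

We can now prove the two results stated in the introduction.

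\begin{corollary}\label{cor:kd}
Let $k\geq0$ and $d\geq1$. Consider all pairs $\lambda,\mu\vdash n$ such
that $\mu_1=n-k$ and the smallest part of $\lambda$ is $d$. If $d>k$ or
$k\leq2$, then $P_{\lambda,\mu}$ is axial for every such pair. Otherwise,
for every sufficiently large $n$, there is such a pair for which
$P_{\lambda,\mu}$ is not axial.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{thm:long} and \ref{thm:two}. For
the second, apply Theorem~\ref{thm:small}(a) with $\tau=(k)$ and
$\lambda=(n-4k-d,k,k,k,k,d)$.
\end{proof}

\begin{corollary}\label{cor:univ}
For all sufficiently large $n$, the only universal partition of $n$ with no
part equal to 1 or 2 is $(n)$. In particular, for such $n$ and
$1\leq k\leq n/2$, the partition $(n-k,k)$ is universal if and only if
$k\leq2$.
\end{corollary}

\begin{proof}
Suppose that there is an infinite sequence of distinct universal partitions
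$\lambda$, each with at least two parts and with all parts at least 3.
Since $Z_{\lambda,\mu}=Z_{\mu,\lambda}$, every $P_{\lambda,\mu}$ is axial.
By Theorem~\ref{thm:big} the smallest part of $\lambda$ is less than $k_0$.
Passing to a diagonal subsequence, we may assume that the smallest part is
a constant $p$, and that each $m_j(\lambda)$ is eventually constant or tends
to infinity.

If some $m_k(\lambda)$ tends to infinity, then the least such $k$
contradicts Theorem~\ref{thm:small}(b). Otherwise $\ell(\lambda)=o(n)$,
because $\ell(\lambda)\leq m_1+\cdots+m_J+n/J$ for every $J$. This
contradicts Theorem~\ref{thm:small}(a) with $\tau=(p,p,p,p)$. The last
statement now follows from Theorem~\ref{thm:two}.
\end{proof}

If every group $\langle w_\mu,w\rangle$ is transitive, then
$P_{\lambda,\mu}$ counts connected bicolored maps by genus, as in
\cite{bc2}. The counterexamples so far all involve intransitive groups, but
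transitivity does not prevent zeros off the axis, even when $\mu$ has two
parts.

\begin{proposition}\label{prop:conn}
Let $\lambda=(2K,2K,2K)$ and $\mu=(3K,3K)$. Then $\langle w_\mu,w\rangle$ is
transitive for all $w$ of type $\lambda$, and $P_{\lambda,\mu}$ is not axial
for large $K$.
\end{proposition}

\begin{proof}
The size of an orbit is divisible by both $2K$ and $3K$, which proves
transitivity. Let $f=f_{3K}$. Only hooks occur in $p_{3K}$, and a border
strip joining one hook to another lies in the first row or the first
column. Hence the Murnaghan--Nakayama rule gives
\[ (-1)^i\langle p_{2K}s_{(K-i,1^i)},p_{3K}\rangle_q
    =(3K)!\,(\delta_{2K}f)\left(q+\tfrac{K-1}{2}-i\right). \]
By \eqref{eq:sumI} and \eqref{eq:hooks},
\[ \frac{Z_{\lambda,\mu}}{(3K)!^2}=
   \frac{\delta_{3K}}{\delta}\left(f\cdot\delta_{2K}^3f\right)
   +3\,\frac{\delta_K}{\delta}\left(\delta_{2K}f\cdot\delta_{2K}^2f\right). \]
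Put $q=K^2/x$ and let $K\to\infty$. Then
$(3K)!\,q^{-3K}f(q+Ku)\to\exp(3ux)$, uniformly for bounded $u$ and $x$. The
operators $\delta_{3K}/\delta$ and $\delta_K/\delta$ produce Riemann sums.
So, locally uniformly for $x\neq0$,
\begin{align*}
 \frac{Z_{\lambda,\mu}}{Kq^{6K}}&\to(2\sinh3x)^3
  \left(\int_{-3/2}^{3/2}\exp(6ux)\,du+3\int_{-1/2}^{1/2}\exp(6ux)\,du\right)\\
 &=\frac{16\sinh^43x}{3x}\left(2\sinh^23x+3\right).
\end{align*}
The last factor has zeros, and none of them is purely imaginary. Hurwitz's
theorem completes the proof.
\end{proof}

We have not classified the universal partitions that contain a 1 or a 2.
By Theorem~\ref{thm:small}(a), if $\tau$ is fixed and $(n-|\tau|)\cup\tau$
is universal for infinitely many $n$, then every part of $\tau$ is at most
2. The first cases left open are thus $(n-3,2,1)$ and $(n-3,1,1,1)$. Are
these partitions universal?

\begin{thebibliography}{99}

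\bibitem{bc1} Z.-W. Bai and R. X. F. Chen, Explicit formulas for a family
of hypermaps beyond the one-face case, arXiv:2309.11618.

\bibitem{bc2} Z.-W. Bai and R. X. F. Chen, Genus distribution polynomials
for bicellular bicolored maps all with real zeros, arXiv:2410.07248.

\bibitem{brune} O. Brune, Synthesis of a finite two-terminal network whose
driving-point impedance is a prescribed function of frequency,
\emph{J. Math. and Phys.} \textbf{10} (1931), 191--236.

\bibitem{jackson} D. M. Jackson, Counting cycles in permutations by group
characters, with an application to a topological problem,
\emph{Trans. Amer. Math. Soc.} \textbf{299} (1987), 785--801.

\bibitem{johnson} P. Johnson, Double Hurwitz numbers via the infinite
wedge, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 6415--6440.

\bibitem{op} A. Okounkov and R. Pandharipande, Gromov--Witten theory,
Hurwitz theory, and completed cycles, \emph{Ann. of Math.} \textbf{163}
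(2006), 517--560.

\bibitem{ssv} S. Shadrin, M. Shapiro, and A. Vainshtein, Chamber behavior
of double Hurwitz numbers in genus 0, \emph{Adv. Math.} \textbf{217}
(2008), 79--96.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2,
Cambridge University Press, Cambridge, 1999.

\bibitem{stanley} R. P. Stanley, Two enumerative results on cycles of
permutations, \emph{European J. Combin.} \textbf{32} (2011), 937--943;
arXiv:0901.2008.

\bibitem{zagier} D. Zagier, On the distribution of the number of cycles of
elements in symmetric groups, \emph{Nieuw Arch. Wisk.} \textbf{13} (1995),
489--495.

\end{thebibliography}

\end{document}
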